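\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\mfk\mathfrak
\newcommand\mcl\mathcal
\newcommand\mbb\mathbb
\newcommand\onm\operatorname

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An Elementary Proof of the Structure Theorem for Transversal
Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patrick and Roberts proved that, near a transversal relative equilibrium,
the relative equilibria of a Hamiltonian system with a free compact symmetry
form a Whitney stratified set whose singularities are those of the commuting
pairs of a Lie algebra. We derive their theorem from the inverse function
theorem and basic facts about compact groups. When the momentum is taken as
a coordinate on the orbit space, transversality says that one explicit map
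is a submersion. The components of that map are coordinates in which the set
of relative equilibria is the product of a cone of commuting pairs and a
vector space, and the stratification can be read off from this product. The
same map gives short proofs of the genericity of transversality and of the
criterion for a stratum to be symplectic.
\end{abstract}

\section*{Introduction}

Suppose that a compact connected Lie group $G$ acts freely on a symplectic
manifold $(P,\omega)$, preserving $\omega$ and with an equivariant momentum
map $J$. An invariant inner product identifies the Lie algebra $\mfk g$ with
its dual, so that $J$ takes values in $\mfk g$; put
$J_\xi=\langle J,\xi\rangle$. Let $H$ be a smooth invariant function on $P$
and $h$ the function it induces on $P/G$. A point $p$ is a relative
equilibrium with generator $\xi\in\mfk g$ if $X_H(p)=\xi.p$, or equivalently
$dH(p)=dJ_\xi(p)$. The generator then commutes with the momentum $\mu=J(p)$.
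The {\it type} of $p$, and of the pair $(\mu,\xi)$, is the conjugacy class
$(K)$ of the adjoint isotropy group $K=G_{\mu,\xi}=G_\mu\cap G_\xi$. We write
$\mcl E$ for the set of relative equilibria and $\mcl E_{(K)}$ for those of
type $(K)$.

Patrick~[1995] showed that $\mcl E$ is a manifold near a nondegenerate
relative equilibrium for which $K$ is a maximal torus. Patrick and
Roberts~[1999] treated all types by introducing a generic transversality
condition. Their main result, Theorems~1 and~2 of that paper, is as follows.
{\em Near a transversal relative equilibrium all relative equilibria are
transversal, and the types form Whitney stratifications of $\mcl E$ and
$\mcl E/G$. The stratum $\mcl E_{(K)}/G$ has dimension $2\dim Z(K)-\dim K$,
where $Z(K)$ denotes the center, and along it $\mcl E/G$ is locally a smooth
product of the stratum with the cone of commuting pairs in the Lie algebra
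of $K/Z(K)$.}

Their proof starts from the slice theorem and the Whitney regularity of
orbit type stratifications. It carries a stratification from the commuting
pairs of $\mfk g$ to $P\times\mfk g$, then to one subbundle of $TP$ and into
another, and finally to $P$ and $P/G$. General theorems on maps transversal
to Whitney stratifications give the first part of the result, and a separate
argument follows the smooth singularity type along the same chain.
Sommerfeld~[2018] later placed the condition within equivariant
transversality theory, which also covers nonfree actions and which again
rests on Whitney stratifications; see the summary in Sommerfeld~[2020].

The proof given here obtains the product structure first, and needs nothing
from stratification theory beyond the definition. The idea is visible in an
example of Patrick and Roberts, the rigid body with three rotors. Here
$G=SO(3)\times SO(2)^3$, $P=T^*G$, and $P/G$ has coordinates
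$(\pi,\ell)\in\mbb R^3\times\mbb R^3$. The relative equilibria are the
solutions of $\pi\times h_\pi=0$, where the subscript denotes a partial
gradient. At a point where $\pi=h_\pi=0$, transversality says exactly that
$(\pi,h_\pi)$ is a coordinate system. In those coordinates $\mcl E/G$ is the
set of commuting pairs of $so(3)$, and nothing is left to prove. We show
that two conjugations, one determined by the momentum and one by the
generator, make the general case equally explicit.

The ingredients have precedents. The first conjugation moves points into the
cross-section of Guillemin and Sternberg~[1984]. It leads to equations for
relative equilibria which are familiar from Montaldi~[1997] and Roberts and
Sousa Dias~[1997], and which are usually derived from the
Marle--Guillemin--Sternberg normal form, as in Montaldi and
Rodr\'\i guez-Olmos~[2015]. We do not need that normal form. The second
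conjugation is the usual reduction of a commuting pair to the centralizer of
one of its members; compare Richardson~[1979]. Splitting off the center of
$K$ is due to Patrick and Roberts, as is the passage to $T^*(P/G)$, which
they use for genericity. Our contribution is to combine these into a single
submersion, from which the whole theorem follows.

Section~\ref{pairs} collects what we need about the adjoint action. In
Section~\ref{main} we construct the submersion (Proposition~\ref{phi}) and
deduce the main result (Theorems~\ref{product} and~\ref{strat}) and
genericity (Theorem~\ref{generic}). In Section~\ref{linear} we express
transversality through the Hessian of $h$ and recover the criterion for a
stratum to be symplectic (Theorem~\ref{sympl}). Results of Patrick and
Roberts are numbered as in their preprint, and none of them is assumed.

\section{The Adjoint Action and Commuting Pairs}\label{pairs}

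Let $A$ be a closed connected subgroup of $G$, with Lie algebra $\mfk a$,
and let
\begin{equation*}
(\mfk a\oplus\mfk a)^c=\{\,(x,y)\in\mfk a\oplus\mfk a:[x,y]=0\,\}.
\end{equation*}
We use the following standard facts (Knapp~[2002], Chapter~IV). The
centralizer of a torus in $A$ is connected. Hence so is the adjoint isotropy
group $A_x$ of any $x\in\mfk a$; it contains a maximal torus of $A$ and has
Lie algebra $\mfk a_x=\ker\onm{ad}_x$. If $[x,y]=0$ then $A_{x,y}=(A_x)_y$
is connected as well, and $x$ and $y$ are central in its Lie algebra. Such a
pair can be conjugated into the Lie algebra $\mfk t$ of a fixed maximal
torus, and its centralizer is then the sum of $\mfk t$ and some of the real
root spaces. In particular there are only finitely many types.

\begin{lemma}\label{rotate}
Let $x_e\in\mfk a$ and $B=A_{x_e}$, with Lie algebra $\mfk b$.
\begin{enumerate}
\item If $y\in\mfk b$ is near $x_e$ then $A_y\subset B$.
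\item There is a smooth map $r$ from a neighborhood of $x_e$ in $\mfk a$ to
$A$ such that $r(x_e)=1$ and $r(x).x\in\mfk b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\onm{ad}_{x_e}$ on $\mfk a$ is skew with kernel $\mfk b$, so
it is invertible on $\mfk b^\perp$. For $y\in\mfk b$ near $x_e$, the
operator $\onm{ad}_y$ preserves $\mfk b$ and $\mfk b^\perp$ and is still
invertible on $\mfk b^\perp$. Thus $\mfk a_y\subset\mfk b$, and part~1
follows because $A_y$ is connected. The map $(u,y)\mapsto\exp(u).y$ from
$\mfk b^\perp\times\mfk b$ to $\mfk a$ has the invertible derivative
$(u,y)\mapsto[u,x_e]+y$ at $(0,x_e)$. Let $x\mapsto(u(x),y(x))$ be its local
inverse and take $r(x)=\exp(-u(x))$.
\end{proof}

Now let $K$ be the isotropy group in $G$ of a commuting pair. Write its Lie
algebra as an orthogonal sum $\mfk k=\mfk z\oplus\mfk l$, where $\mfk z$ is
the center. Then $\mfk l$ is an ideal, isomorphic to the Lie algebra of
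$K/Z(K)$. The cone $(\mfk l\oplus\mfk l)^c$ will be our local model. To a
point $c$ of this cone we attach the {\it label} $(K_c)$, the conjugacy
class in $G$ of its isotropy group in $K$. The set of all labels depends
only on $(K)$ and is denoted by $\mcl I^c(K)$. Since no nonzero element of
$\mfk l$ is central in $\mfk k$, we have $\dim K_c<\dim K$ for $c\ne0$. Thus
\begin{equation}\label{cone}
\text{$c$ and $tc$ have the same label for $t>0$, and only $0$ has
label $(K)$.}
\end{equation}

\section{The Structure of the Set of Relative Equilibria}\label{main}

Because the action is free, $\xi\mapsto dJ_\xi(p)=\omega(\xi.p,\cdot)$ is
injective, so $J$ is a submersion. Equivariance gives
$dJ(\eta.p)=[\eta,J(p)]$, and hence
$dJ_\xi(\eta.p)=\langle\eta,[J(p),\xi]\rangle$. Therefore
\begin{equation}\label{noether}
dJ_\xi(p)\text{ annihilates }\mfk g.p
\quad\Longleftrightarrow\quad[J(p),\xi]=0.
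\end{equation}

Write $\bar p$ for the image of $p$ in $P/G$. Let $\Sigma\subset T^*(P/G)$
consist of the covectors, at any point $\bar p$, whose pullback to $p$ has
the form $dJ_\xi(p)$. This is a closed set, since the $dJ_\xi(p)$ form a
subbundle of $T^*P$. Give such a covector the type of the commuting pair
$(J(p),\xi)$, which does not depend on the choice of $p$ over $\bar p$, and
let $\Sigma_{(K)}$ be the set of covectors of type $(K)$. Then
\begin{equation}\label{preimage}
\mcl E/G=(dh)^{-1}(\Sigma),\qquad
\mcl E_{(K)}/G=(dh)^{-1}(\Sigma_{(K)}).
\end{equation}

\begin{proposition}\label{phi}
Let $\sigma_e\in\Sigma$ pull back to $dJ_{\xi_e}(p_e)$. Put $\mu_e=J(p_e)$,
$K=G_{\mu_e,\xi_e}$ and $n=\dim(P/G)-\dim K$. On a neighborhood $O$ of
$\sigma_e$ in $T^*(P/G)$ there is a submersion
\begin{equation*}
\Phi:O\rightarrow(\mfk l\oplus\mfk l)\times\mbb R^n,\qquad\Phi(\sigma_e)=0,
\end{equation*}
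such that $\sigma\in O$ lies in $\Sigma$ if and only if $\Phi(\sigma)=(c,0)$
with $c\in(\mfk l\oplus\mfk l)^c$. In that case the type of $\sigma$ is the
label of $c$.
\end{proposition}

\begin{proof}
Neighborhoods will be shrunk as needed. Let $A=G_{\mu_e}$, and choose a
local section $s_0$ of $P\rightarrow P/G$ through $p_e$. With $r$ given by
Lemma~\ref{rotate} for $G$ at $\mu_e$, pass to the section
$s=r(J\circ s_0).s_0$, which also goes through $p_e$. The function
$\mu=J\circ s$ then takes values in $\mfk a$, and $G_\mu\subset A$ at every
point. The surjection $dJ(p_e)$ maps the tangent space of the section into
$\mfk a$ and its complement $\mfk g.p_e$ into
$[\mfk g,\mu_e]=\mfk a^\perp$. So $\mu$ is a submersion to $\mfk a$, and we
can complete it to coordinates $(\mu,w)\in\mfk a\times W$ on $P/G$, with $W$
a Euclidean space.

Write covectors as $\sigma=\langle\xi,d\mu\rangle+\langle v,dw\rangle$, with
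$\xi\in\mfk a$ and $v\in W$. By~\eqref{noether}, the pullback of $\sigma$ at
a point of the section equals $dJ_\eta$ if and only if $[\mu,\eta]=0$ and
$\sigma=s^*dJ_\eta=\langle\eta,d\mu\rangle$. The first condition forces
$\eta\in\mfk g_\mu\subset\mfk a$, and the second then says that $\eta=\xi$
and $v=0$. Thus, in the coordinates $(\mu,w,\xi,v)$,
\begin{equation}\label{sigma}
\Sigma=\{\,v=0,\ [\mu,\xi]=0\,\},
\end{equation}
the type is the class of $G_{\mu,\xi}=A_{\mu,\xi}$, and
$(\mu,\xi)=(\mu_e,\xi_e)$ at $\sigma_e$.

Next let $r'$ be given by Lemma~\ref{rotate} for $A$ at $\xi_e$, noting that
$A_{\xi_e}=K$, and put $(\mu',\xi')=r'(\xi).(\mu,\xi)$. Then $\xi'\in\mfk k$
and $A_{\xi'}\subset K$. Decompose
$\mfk a=\mfk z\oplus\mfk l\oplus\mfk q$ orthogonally, denote components by
subscripts, and define
\begin{equation*}
\Phi(\mu,w,\xi,v)=(\mu'_{\mfk l},\ \xi'_{\mfk l},\ \mu'_{\mfk q},\ v),
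\end{equation*}
identifying $\mfk q\times W$ with $\mbb R^n$. If $\mu'$ commutes with $\xi'$
then $\mu'\in\mfk a_{\xi'}\subset\mfk k$. Hence $[\mu,\xi]=0$ if and only if
$\mu'_{\mfk q}=0$ and $c=(\mu'_{\mfk l},\xi'_{\mfk l})$ is a commuting pair.
In that case $A_{\mu,\xi}$ is conjugate to
$A_{\mu',\xi'}=K_{\mu',\xi'}=K_c$. By~\eqref{sigma} this proves the
assertions about $\Sigma$ and about types.

Finally, $\Phi(\sigma_e)=0$ because $\mu_e,\xi_e\in\mfk z$. At $\sigma_e$ we
have $d\mu'=d\mu+[dr',\mu_e]$ and $d\xi'=d\xi+[dr',\xi_e]$, while
$[\mfk a,\mu_e]=0$ and $[\mfk a,\xi_e]=\mfk q$. So
\begin{equation}\label{dphi}
d\Phi(\sigma_e)=(d\mu_{\mfk l},\ d\xi_{\mfk l},\ d\mu_{\mfk q},\ dv),
\end{equation}
which is surjective.
\end{proof}

By~\eqref{cone}, $\Sigma_{(K)}\cap O=\Phi^{-1}(0)$. As $\sigma_e$ was
arbitrary, every $\Sigma_{(K)}$ is a submanifold of $T^*(P/G)$.

\begin{definition}
A relative equilibrium $p_e$ of type $(K)$ is {\bfseries transversal} if
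$dh$ is transversal to $\Sigma_{(K)}$ at $\bar p_e$.
\end{definition}

This is the definition of Patrick and Roberts, in the form of condition~2 of
their Lemma~3. They regard $dH$ as a section of the annihilator
$\mcl T^o\subset T^*P$ of the orbits, and require it to be transversal to
the preimage of $\Sigma_{(K)}$ in $\mcl T^o$. The two requirements agree
because $P\rightarrow P/G$ and $\mcl T^o\rightarrow\mcl T^o/G=T^*(P/G)$ are
submersions.

Take $\sigma_e=dh(\bar p_e)$ in Proposition~\ref{phi}. Since $\Sigma_{(K)}$
is locally the zero set of the submersion $\Phi$,
\begin{equation}\label{F}
p_e\text{ is transversal}\quad\Longleftrightarrow\quad
F=\Phi\circ dh\text{ is a submersion at }\bar p_e.
\end{equation}

\begin{theorem}\label{product}
Let $p_e$ be a transversal relative equilibrium with momentum $\mu_e$ and
generator $\xi_e$. Let $K_e=G_{\mu_e,\xi_e}$ and let $\mfk l_e$ be the Lie
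algebra of $K_e/Z(K_e)$. Then $m=2\dim Z(K_e)-\dim K_e$ is nonnegative, and
$p_e$ has an invariant open neighborhood $U\cong G\times(U/G)$ with a smooth
chart on $U/G$, centered at $\bar p_e$, in which $\mcl E/G$ is
\begin{equation*}
(\mfk l_e\oplus\mfk l_e)^c\times\{0\}\times\mbb R^m\ \subset\
(\mfk l_e\oplus\mfk l_e)\times\mbb R^n\times\mbb R^m
\end{equation*}
and the type of $(c,0,y)$ is the label of $c$. In particular $\mcl E$ at
$p_e$ and $\mcl E/G$ at $\bar p_e$ have the smooth singularity type
$(\mfk l_e\oplus\mfk l_e)^c$.
\end{theorem}

\begin{proof}
By~\eqref{F} the components of $F$ can be completed to a chart centered at
$\bar p_e$. The number of functions to be added is
$\dim K_e-2\dim\mfk l_e=m$. Take the domain of the chart inside that of the
section $s$, let $U$ be its preimage in $P$, and apply~\eqref{preimage} and
Proposition~\ref{phi}.
\end{proof}

Recall that a finite partition of a closed set into submanifolds is a
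Whitney stratification if any two strata $X\ne Y$ satisfy two conditions.
The frontier condition is that $Y\subset\overline X$ whenever $Y$ meets
$\overline X$. Condition~(b) is that, if $x_i\in X$ and $x_i'\in Y$ converge
to a point of $Y$, the lines through $x_i$ and $x_i'$ converge in direction
to $\lambda$, and $T_{x_i}X\rightarrow\tau$, then $\lambda\subset\tau$. It
may be checked in any chart at the limit point (Mather~[2012], Section~2).

\begin{theorem}\label{strat}
With $p_e$ and $U$ as in Theorem~\ref{product}:
\begin{enumerate}
\item all relative equilibria in $U$ are transversal;
\item the types occurring in $U$ are those in $\mcl I^c(K_e)$, and for each
such $(K)$ the sets $(\mcl E_{(K)}\cap U)/G$ and $\mcl E_{(K)}\cap U$ are
submanifolds, of dimensions $2\dim Z(K)-\dim K$ and
$\dim G+2\dim Z(K)-\dim K$ respectively;
\item these submanifolds form Whitney stratifications of $(\mcl E\cap U)/G$
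and $\mcl E\cap U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $F$ is a submersion on all of $U/G$, so there $dh$ is transversal to
every fiber of $\Phi$. By Proposition~\ref{phi}, the fiber through a point
of any $\Sigma_{(K)}$ is contained in $\Sigma_{(K)}$. This proves part~1.

Since $U\cong G\times(U/G)$, it suffices to prove the rest in $U/G$. The
list of types comes from Theorem~\ref{product} and~\eqref{cone}. Let
$\bar p$ be a point of $Y=(\mcl E_{(K)}\cap U)/G$. By part~1 we may apply
Theorem~\ref{product} at $p$, and we work in the resulting chart.
By~\eqref{cone}, $Y$ consists there of the points $(0,0,y)$, which proves
part~2.

Also by~\eqref{cone}, $\bar p$ lies in the closure of another stratum $X$
exactly when the type of $X$ belongs to $\mcl I^c(K)$. This does not depend
on $\bar p\in Y$, so the frontier condition holds. If $x=(c,0,y)\in X$ and
$x'=(0,0,y')\in Y$ are near $\bar p$, then $x'+t(x-x')$ has first component
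$tc$, and so lies in $X$ for $0<t\le1$. Hence $x-x'\in T_xX$, and
condition~(b) follows on passing to the limit.
\end{proof}

The last step is the familiar reason why conical stratifications are Whitney
regular; Ross~[2026] treats the more general quasi-homogeneous case.

Theorems~\ref{product} and~\ref{strat} are Theorems~2 and~1 of Patrick and
Roberts, apart from two conventions which we now reconcile. First, they
define $\mcl I^c(K)$ as the set of types of commuting pairs of $\mfk g$ that
occur arbitrarily near every pair of type $(K)$. Let $(\mu_e,\xi_e)$ be a
commuting pair with isotropy group $K$. Lemma~\ref{rotate}, applied to $G$
at $\mu_e$ and then to $G_{\mu_e}$ at $\xi_e$, conjugates any nearby
commuting pair to a pair in $\mfk k$ whose isotropy group lies in $K$, and
so equals some $K_c$. Conversely, by part~1 of the lemma,
$(\mu_e,\xi_e)+tc$ has isotropy group $K_c$ for small $t>0$. So the two
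definitions agree. Second, they stratify $(\mfk l\oplus\mfk l)^c$ by the
connected components of the orbit types of $K$, whereas our labels use
conjugacy in $G$. By the same argument with $K$ in place of $G$, if $c'$ is
near $c$ then $K_{c'}$ is conjugate in $K$ to a subgroup of the connected
group $K_c$. If the labels are equal then this subgroup is all of $K_c$, by
dimension. So the two partitions have the same components.

We turn to genericity, where the density argument is that of Patrick and
Roberts. Invariant functions on $P$ are given the Whitney $C^\infty$
topology of $C^\infty(P/G)$.

\begin{theorem}\label{generic}
The invariant Hamiltonians having only transversal relative equilibria form
an open and dense set.
\end{theorem}

\begin{proof}
Thom's transversality theorem states that the functions whose $1$-jet
extension is transversal to a given submanifold of the jet space form a
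residual subset of the Baire space $C^\infty(P/G)$ (Golubitsky and
Guillemin~[1973], Chapter~II, Proposition~3.3 and Theorem~4.9). Applying it
to the finitely many submanifolds $\mbb R\times\Sigma_{(K)}$ of
$\mbb R\times T^*(P/G)$ gives density.

Call the $2$-jet of $h$ at $\bar p$ good if $dh(\bar p)\notin\Sigma$ or $p$
is transversal. The first alternative is an open condition on the jet, as
$\Sigma$ is closed. Under the second, $\Phi\circ dh$ is a submersion at
$\bar p$. This persists for nearby jets, which are then good by the proof of
part~1 of Theorem~\ref{strat}. So the good jets form an open set, and
openness follows from the definition of the Whitney topology.
\end{proof}

\section{Linearization and Symplectic Strata}\label{linear}

Fix a relative equilibrium $p_e$, and keep the notation of
Proposition~\ref{phi} and its proof with $\sigma_e=dh(\bar p_e)$. The
section $dh$ is given by $\xi=h_\mu$ and $v=h_w$. Regard the Hessian of $h$
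at $\bar p_e$, in the coordinates $(\mu,w)$, as an operator on
$\mfk a\oplus W$.

\begin{proposition}\label{hessian}
The relative equilibrium $p_e$ is transversal if and only if the block of
the Hessian that maps $\mfk z\oplus W$ to $\mfk l\oplus W$ is surjective.
\end{proposition}

\begin{proof}
By~\eqref{dphi},
$dF(\bar p_e)=(d\mu_{\mfk l},d(h_\mu)_{\mfk l},d\mu_{\mfk q},dh_w)$. The
first and third components together are surjective, with kernel
$\mfk z\oplus W$. On this kernel the other two form the stated block. Now
use~\eqref{F}.
\end{proof}

The reduced space $J^{-1}(G.\mu_e)/G$ is a submanifold of $P/G$ which
contains $\{\mu=\mu_e\}$ and has the same dimension, so $w$ is a chart for
it at $\bar p_e$. One calls $p_e$ {\it nondegenerate} if the reduced vector
field has invertible linearization at $\bar p_e$. This therefore means that
$h_{ww}(\bar p_e)$ is invertible. The following is Theorem~6 of Patrick and
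Roberts.

\begin{theorem}\label{sympl}
Let $p_e$ be transversal, of type $(K)$. Then $\mcl E_{(K)}$ is symplectic
near $p_e$ if and only if $G_{\mu_e}$ is a maximal torus and $p_e$ is
nondegenerate.
\end{theorem}

\begin{proof}
We must decide when $\omega$ is nondegenerate on
$V=T_{p_e}\mcl E_{(K)}=\mfk g.p_e\oplus ds(N)$, where $N=\ker dF(\bar p_e)$.
By Theorem~\ref{strat},
\begin{equation}\label{count}
\dim N=\dim\mfk z-\dim\mfk l\le\dim\mfk z\le\dim\mfk a.
\end{equation}
For $\zeta,\eta\in\mfk g$ and $u\in N$, the definition of a momentum map
gives
\begin{equation*}
\omega\bigl(\zeta.p_e,\ \eta.p_e+ds(u)\bigr)
=\bigl\langle\zeta,\ [\eta,\mu_e]+d\mu(u)\bigr\rangle,
\end{equation*}
where $[\eta,\mu_e]\in\mfk a^\perp$ and $d\mu(u)\in\mfk a$. If
$d\mu:N\rightarrow\mfk a$ is not surjective, a nonzero $\zeta\in\mfk a$
orthogonal to its image gives a null vector $\zeta.p_e$ of $V$. If it is
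surjective then it is bijective, by~\eqref{count}. A null vector
$\eta.p_e+ds(u)$ must then have $\eta\in\mfk a$ and $u=0$, and pairing it
with $ds(N)$ shows that $\eta=0$. So $V$ is symplectic exactly when
$d\mu:N\rightarrow\mfk a$ is bijective.

By~\eqref{count} this requires $\mfk a=\mfk z$, so that $A=G_{\mu_e}$ is
abelian and hence a maximal torus. When $A$ is a maximal torus we have
$K=A$, $\mfk l=\mfk q=0$, $F=h_w$ and $\dim N=\dim\mfk a$. The kernel of
$d\mu$ on $N$ is then $\ker h_{ww}(\bar p_e)$, so bijectivity is equivalent
to nondegeneracy.
\end{proof}

We close with two cautions about the preprint of Patrick and Roberts. Its
abstract states this criterion with $K$ in place of $G_{\mu_e}$, but the
version in its Theorem~6 is the correct one. On $T^*SO(3)$ with
$h(\mu)=\mu_3$, the relative equilibria with zero momentum are transversal
and nondegenerate with $K=SO(2)$, yet $G_{\mu_e}=SO(3)$. Also, the proof
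there uses the assertion, in its Theorem~4, that at a transversal relative
equilibrium zero can only be a semisimple eigenvalue of the reduced
linearization. This fails at the origin for $G=SO(2)$,
$P=T^*SO(2)\times\mbb R^2$ and $h(\mu,x,y)=y^2/2+x^3/3-\mu x$. Indeed
$F=(x^2-\mu,y)$ is a submersion, while the reduced linearization is
nilpotent and nonzero. The proof above does not use that assertion, and
Proposition~\ref{hessian} takes the place of that theorem.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item Golubitsky, M. and V. Guillemin [1973]. {\it Stable Mappings and Their
Singularities}. Springer.

\item Guillemin, V. and S. Sternberg [1984]. {\it Symplectic Techniques in
Physics}. Cambridge University Press.

\item Knapp, A. W. [2002]. {\it Lie Groups Beyond an Introduction}, second
edition. Birkh\"auser.

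\item Mather, J. [2012]. Notes on topological stability. {\it Bull. Amer.
Math. Soc.} {\bf 49}, 475--506.

\item Montaldi, J. [1997]. Persistence and stability of relative equilibria.
{\it Nonlinearity} {\bf 10}, 449--466.

\item Montaldi, J. and M. Rodr\'\i guez-Olmos [2015]. Hamiltonian relative
equilibria with continuous isotropy. arXiv:1509.04961.

\item Patrick, G. W. [1995]. Relative equilibria of Hamiltonian systems with
symmetry: linearization, smoothness, and drift. {\it J. Nonlinear Sci.}
{\bf 5}, 373--418.

\item Patrick, G. W. and R. M. Roberts [1999]. The transversal relative
equilibria of a Hamiltonian system with symmetry. Preprint,
arXiv:math/9902098. Journal version in {\it Nonlinearity} {\bf 13} (2000).

\item Richardson, R. W. [1979]. Commuting varieties of semisimple Lie
algebras and algebraic groups. {\it Compositio Math.} {\bf 38}, 311--327.

\item Roberts, R. M. and M. E. R. de Sousa Dias [1997]. Bifurcations from
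relative equilibria of Hamiltonian systems. {\it Nonlinearity} {\bf 10},
1719--1738.

\item Ross, E. [2026]. Stratified pseudobundles and quantization.
arXiv:2601.03544.

\item Sommerfeld, M. [2018]. {\it Equivariant Transversality Theory Applied
to Hamiltonian Relative Equilibria}. Dissertation, Universit\"at Hamburg.

\item Sommerfeld, M. [2020]. $G$-isotropy of $T$-relative equilibria within
manifolds tangent to spaces with linearly independent weights.
arXiv:2011.04350.

\end{list}

\end{document}
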